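\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}

\title{The lonely runner with a free choice of runner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip 16pt

\begin{abstract}
Let $n$ runners with distinct constant speeds start together on a
circular track of length one. The lonely runner conjecture says that
each of them is, at some time, at distance at least $1/n$ from all the
others. A weak version due to Spencer asks for just one such runner.
For large $n$, the general bounds known for both problems are
refinements of the trivial bound $1/(2n)$. We show that some runner
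always reaches distance $(2/3-o(1))/n$. More precisely, for integer
speeds and every prime $p$, at least $\min\{n,\,2p-3n+6\}$ runners
reach distance $1/p$. The proof combines filtering modulo $p$ with a
continuity argument. We also prove Spencer's conjecture whenever some
speed is alone in its class modulo a prime $p\le 2n$, $p\neq n+1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n$ runners leave a common point of a circular track of length one
at the same moment, with pairwise distinct constant speeds. Call a
runner {\it lonely} when no other runner is at distance less than
$1/n$ from her. The {\it Lonely Runner Conjecture} of Wills
\cite{wills} and Cusick \cite{C} predicts that this happens to every
runner. The case $n=6$ is due to Bohman, Holzman and Kleitman
\cite{BHK} and the case $n=7$ to Barajas and Serra \cite{BS}. Computer
assisted proofs by Rosenfeld \cite{R8,R9}, Trakulthongchai \cite{T},
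Sungkawichai and Trakulthongchai \cite{ST} and Allikvere \cite{A} have
recently reached $n=15$. The problem is connected with diophantine
approximation, view obstruction, nowhere zero flows and colorings of
distance graphs; see the survey \cite{PS2}.

Much less is known for large $n$. A union bound shows that every runner
reaches distance $1/(2n-2)$. Chen and Cusick \cite{CC}, Perarnau and
Serra \cite{PS1}, Tao \cite{Tao} and Bedert \cite{B} improved this by
terms of lower order. In a recent preprint, reported in
\cite[Section 7]{Bk}, Hu and Jing obtain $(1+c)/(2n)$ for an absolute
constant $c>0$.

It is customary to take the speeds to be integers (see Remark
\ref{rem:real} for real speeds). Write $\|x\|$ for the distance from
$x\in\R$ to $\Z$. For a set $V$ of $n\ge 2$ integers and $v\in V$, the
largest distance that the runner $v$ ever puts between herself and the
others is
$$
\kappa_V(v)=\max_{t\in\R}\ \min_{u\in V\setminus\{v\}}\|t(u-v)\|.
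$$
The Lonely Runner Conjecture asserts that $\kappa_V(v)\ge 1/n$ for all
$v\in V$. Spencer proposed the following weak form; see \cite{PS1}.

\begin{conj}[Spencer]\label{conj:weak}
Every set $V$ of $n\ge 2$ integers contains an element $v$ with
$$
\kappa_V(v)\ge \frac1n .
$$
\end{conj}

Czerwi\'nski and Grytczuk \cite{CG} showed that every runner gets
lonely if one other runner may be ignored. Perarnau and Serra
\cite{PS1} showed that, at some time, either one runner is lonely or
four runners are lonely in this relaxed sense. If no runner may be
ignored, we know of no general bound for Conjecture \ref{conj:weak}
other than those quoted above, which make no use of the freedom to
choose the runner. Our main result uses this freedom.

\begin{theorem}\label{thm:main}
Let $V$ be a set of $n\ge 2$ integers and let $p$ be a prime. At least
$$
\min\{\,n,\ 2p-3n+6\,\}
$$
elements $v\in V$ satisfy $\kappa_V(v)\ge 1/p$.
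\end{theorem}

\begin{corollary}\label{cor:asym}
Let $\kappa_1\ge\kappa_2\ge\cdots\ge\kappa_n$ be the numbers
$\kappa_V(v)$, $v\in V$. As $n\to\infty$, uniformly in $V$ and in $k$,
$$
\kappa_k\ge\frac{2-o(1)}{3n+k},\qquad 1\le k\le n .
$$
In particular,
$$
\max_{v\in V}\kappa_V(v)\ge\frac{2/3-o(1)}{n}
\qquad\mbox{and}\qquad
\frac1n\sum_{v\in V}\kappa_V(v)\ge\frac{2\log(4/3)-o(1)}{n}.
$$
\end{corollary}

Here $2\log(4/3)=0.575\ldots$, to be compared with the trivial value
$1/2$ and the conjectured value $1$. Thus half of the runners reach
distance $(4/7-o(1))/n$, and all but $\varepsilon n$ of them reach
distance $(1/2+\varepsilon/8-o(1))/n$.

These results do not settle Conjecture \ref{conj:weak}, and they do not
improve the bound for a runner fixed in advance. We do obtain the
conjectured distance under a mild arithmetic condition. Say that
$v\in V$ is {\it isolated modulo $p$} if no other element of $V$ is
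congruent to $v$ modulo $p$.

\begin{theorem}\label{thm:iso}
Let $V$ be a set of $n\ge 2$ integers, let $p$ be a prime with
$n+2\le p\le 2n$, and let $\sigma$ be the number of elements of $V$
which are isolated modulo $p$. At least
$$
\min\{\,\sigma,\ p-n-1\,\}
$$
elements $v\in V$ satisfy $\kappa_V(v)\ge 2/p\ge 1/n$. Consequently,
Conjecture \ref{conj:weak} holds for $V$ whenever $V$ has an isolated
element modulo some prime $p\le 2n$, $p\neq n+1$.
\end{theorem}

Our starting point is the {\it Prime Filtering Lemma} of Barajas and
Serra \cite{BS0,BS}. There the runners congruent to $v$ modulo $p$ are
placed first, and a multiple of $1/p$ is then added to the time, each
remaining runner excluding at most two of the $p$ choices. In Section
\ref{sec:pre} we give a form of this lemma in which nearby runners are
counted together, so that a pair excludes three choices instead of
four. The graph which records nearby runners is a version, inside each
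congruence class, of the dynamic interval graphs of \cite{PS1}. The new
step is a rule for choosing the runner and the time which forces the
other runners to be grouped. It is illustrated for five runners in
Section \ref{sec:five}, described in Section \ref{sec:ov}, and applied
to prove Theorem \ref{thm:main} in Section \ref{sec:gen}. Theorem
\ref{thm:iso} is proved in Section \ref{sec:iso}.

\section{Notation and preliminary results}\label{sec:pre}

Throughout, $V$ is a set of $n$ integers and $p$ is a prime. The
{\it class} of $v\in V$ is
$$
C(v)=\{u\in V:\ u\equiv v \pmod p\}.
$$
We set $\kappa_{\{v\}}(v)=\infty$. The numbers $\kappa_V(v)$ do not
change if $V$ is translated, or divided by a common factor of its
elements. Hence, for $n\ge2$, we may always assume that
\begin{equation}\label{eq:two}
V \mbox{ has at least two classes.}
\end{equation}
If $v$ is isolated modulo $p$, then the time $t=1/p$ shows that
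\begin{equation}\label{eq:single}
\kappa_V(v)\ge 1/p.
\end{equation}

For $\tau\in\R$, let $G(\tau)$ be the graph on $V$ in which two
distinct elements $u,u'$ are adjacent if
$$
u\equiv u'\pmod p\qquad\mbox{and}\qquad \|\tau(u-u')\|\le 1/p .
$$
The connected components of $G(\tau)$ are the {\it blocks} at time
$\tau$. Every block lies inside one class. A block is {\it trivial} if
it has one element.

Adding a multiple of $1/p$ to the time moves each class rigidly. The
first lemma counts the multiples that a block can spoil.

\begin{lemma}\label{lem:block}
Let $v\in V$ and let $B$ be a block at time $\tau$, disjoint from
$C(v)$. There are at most $|B|+1$ values $a\in\{0,1,\ldots,p-1\}$ such
that
\begin{equation}\label{eq:bad}
\|(\tau+a/p)(u-v)\|<1/p\quad\mbox{ for some } u\in B .
\end{equation}
\end{lemma}

\begin{proof}
Put $s=|B|$. Moving along a spanning tree of $B$, choose real numbers
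$x_u\equiv\tau(u-v)\pmod 1$, $u\in B$, with $|x_u-x_{u'}|\le 1/p$ for
each edge $uu'$ of the tree. If $\alpha$ is the smallest of them, then
$$
\alpha\le x_u\le\alpha+(s-1)/p\qquad\mbox{for all } u\in B.
$$
The differences $u-v$, $u\in B$, have a common residue $c\ne 0$ modulo
$p$. If $a$ satisfies (\ref{eq:bad}), there are $u\in B$ and an integer
$j\equiv ac\pmod p$ with $|x_u+j/p|<1/p$. Therefore
$$
-p\alpha-s<j<-p\alpha+1 .
$$
This open interval has length $s+1$, so it contains at most $s+1$
integers. Since $c$ is invertible modulo $p$, the integer $j$
determines $a$.
\end{proof}

\begin{lemma}[Block Filtering]\label{lem:filter}
Let $v\in V$ and $\tau\in\R$ be such that
\begin{equation}\label{eq:own}
\|\tau(u-v)\|\ge 1/p\qquad\mbox{for all } u\in C(v)\setminus\{v\}.
\end{equation}
Put $m=n-|C(v)|$ and let $b$ be the number of blocks at time $\tau$
outside $C(v)$. If
$$
m+b<p,
$$
then $\kappa_V(v)\ge 1/p$.
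\end{lemma}

\begin{proof}
By Lemma \ref{lem:block}, the blocks outside $C(v)$ together exclude at
most $\sum_B(|B|+1)=m+b$ values of $a$. Choose a value which is not
excluded and put $t=\tau+a/p$. Then $\|t(u-v)\|\ge1/p$ for all
$u\notin C(v)$. For $u\in C(v)\setminus\{v\}$ we have $p\mid u-v$, so
that $\|t(u-v)\|=\|\tau(u-v)\|\ge 1/p$.
\end{proof}

The bound $b\le m$ gives the condition $2m<p$ of the usual Prime
Filtering Lemma. We shall use the following form.

\begin{corollary}\label{cor:filter}
Let $v$, $\tau$ and $m$ be as in Lemma \ref{lem:filter}, with
(\ref{eq:own}) satisfied. Suppose that at most $k$ of the blocks at
time $\tau$ outside $C(v)$ are trivial. If
$$
3m+k<2p,
$$
then $\kappa_V(v)\ge1/p$.
\end{corollary}

\begin{proof}
If $k'\le k$ of these blocks are trivial, then
$b\le k'+(m-k')/2\le (m+k)/2$. Hence $m+b\le(3m+k)/2<p$.
\end{proof}

\begin{rem}\label{rem:real}
Theorem \ref{thm:main} and Corollary \ref{cor:asym} also hold for sets
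of real numbers, with the maximum over $t$ replaced by a supremum.
\end{rem}

Indeed, the group generated by a finite set $V\subset\R$ has a basis
$\beta_1,\ldots,\beta_r$ which is linearly independent over $\Q$. There
is a homomorphism $\pi$ from this group to $\Z$ which is injective on
$V$. By Kronecker's theorem, for each $t$ there are real numbers $t'$
with $t'\beta_i$ arbitrarily close to $t\pi(\beta_i)$ modulo $1$ for
all $i$. Hence $\kappa_V(v)\ge\kappa_{\pi(V)}(\pi(v))$ for every
$v\in V$.

\section{The case with five runners}\label{sec:five}

Conjecture \ref{conj:weak} is of course known for $n=5$, but this case
shows the whole method in a few lines.

Take $p=5$. By (\ref{eq:two}) and (\ref{eq:single}) we may assume that
$V$ has two classes, of sizes $2$ and $3$. At time $0$ all runners are
together. Let $\tau>0$ be the first time at which some runner $v$ is at
distance at least $1/5$ from the rest of her own class. Such a time
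exists, because the two runners of the smaller class are eventually
antipodal.

Before time $\tau$, every runner has a member of her class at distance
less than $1/5$. By continuity, at time $\tau$ she has one at distance
at most $1/5$. So there are no trivial blocks, and the class which does
not contain $v$, having at most three elements, is a single block. Thus
$m+b\le 3+1<5$, and Lemma \ref{lem:filter} gives $\kappa_V(v)\ge1/5$.

\section{Overview of the proof for $n$ runners}\label{sec:ov}

Corollary \ref{cor:filter} makes two opposite demands on the time
$\tau$. The runner $v$ must have left the rest of her class, while most
other runners must not have left theirs. For a given $v$ there may be
no such time. We therefore rank the runners by the moment at which they
first leave their class. For $u\in V$ let
$$
\theta(u)=\min\{\tau\ge 0:\ \|\tau(u-u')\|\ge 1/p
\ \mbox{ for all } u'\in C(u)\setminus\{u\}\},
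$$
with $\theta(u)=\infty$ if this closed set is empty. Note that
$\theta(u)=0$ if and only if $u$ is isolated modulo $p$. Since
$\|\tau(u-u')\|$ is even in $\tau$, we also have
\begin{equation}\label{eq:finite}
\theta(u)<\infty\quad\mbox{ if and only if }\quad
\kappa_{C(u)}(u)\ge 1/p .
\end{equation}

We apply Corollary \ref{cor:filter} to a runner $v$ at the time
$\tau=\theta(v)$. At that time only the runners ranked before $v$ can
form trivial blocks, so the corollary applies if $v$ is early in the
ranking. The isolated runners, for which $\theta(v)=0$, are covered by
(\ref{eq:single}). It remains to know that enough values of $\theta$
are finite. By (\ref{eq:finite}) this is the original problem for the
classes of $V$, and it follows by induction.

\section{The general case}\label{sec:gen}

We first make the continuity argument precise.

\begin{lemma}\label{lem:first}
Let $u\in V$ and let $\tau$ be a real number with $0<\tau\le\theta(u)$.
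Then the block of $u$ at time $\tau$ is not trivial.
\end{lemma}

\begin{proof}
Since $\theta(u)>0$, the set $C(u)\setminus\{u\}$ is not empty. The
function
$$
f(x)=\min_{u'\in C(u)\setminus\{u\}}\|x(u-u')\|
$$
is continuous, and $f(x)<1/p$ for $0\le x<\tau$ by the definition of
$\theta(u)$. Hence $f(\tau)\le1/p$, and $u$ has a neighbor in
$G(\tau)$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $v\in V$ with $\theta(v)<\infty$, and let $k$ be the number of
elements $u\in V$ with $\theta(u)<\theta(v)$. If
$$
k\le 2p-3n+5,
$$
then $\kappa_V(v)\ge1/p$.
\end{lemma}

\begin{proof}
If $\theta(v)=0$, then $v$ is isolated modulo $p$ and (\ref{eq:single})
applies. Otherwise $|C(v)|\ge2$, so that $m=n-|C(v)|\le n-2$. The time
$\tau=\theta(v)$ is positive and satisfies (\ref{eq:own}). By Lemma
\ref{lem:first}, an element $u$ which forms a trivial block at time
$\tau$ has $\theta(u)<\theta(v)$. So there are at most $k$ trivial
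blocks. Finally,
$$
3m+k\le 3(n-2)+(2p-3n+5)=2p-1,
$$
and Corollary \ref{cor:filter} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $p$ and put $K(n)=2p-3n+6$. We use induction on $n$, starting from
$n=1$, where the statement holds by our convention. Let $n\ge2$ and
$r=\min\{n,K(n)\}$. We may assume that $r\ge1$ and that (\ref{eq:two})
holds, so that every class has fewer than $n$ elements.

We claim that at least $r$ elements of $V$ have a finite value of
$\theta$. By (\ref{eq:finite}) and the induction hypothesis, each class
$C$ contains at least $\min\{|C|,K(|C|)\}$ such elements. If
$K(|C|)\ge|C|$ for every class, then $\theta$ is finite on all of $V$.
Otherwise some class contains at least $K(|C|)\ge K(n)\ge r$ such
elements. This proves the claim.

Label the elements of $V$ so that
$\theta(v_1)\le\theta(v_2)\le\cdots\le\theta(v_n)$. For $i\le r$ the
value $\theta(v_i)$ is finite, and the number of elements with a
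smaller value is at most
$$
i-1\le K(n)-1=2p-3n+5 .
$$
By Lemma \ref{lem:rank}, $\kappa_V(v_i)\ge1/p$ for $i=1,\ldots,r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:asym}]
For $1\le k\le n$, let $p_k$ be the least prime which is at least
$(3n+k-6)/2$. Theorem \ref{thm:main} gives $\kappa_k\ge1/p_k$. By the
prime number theorem, $p_k\le(1+o(1))(3n+k)/2$ uniformly in $k$. This
proves the first inequality, and the case $k=1$ bounds the maximum.
Summing over $k$,
$$
\sum_{v\in V}\kappa_V(v)\ge(2-o(1))\sum_{k=1}^n\frac1{3n+k}
=2\log(4/3)-o(1).\qedhere
$$
\end{proof}

The constant $2/3$ is the limit of this way of counting. Let $p\ge3$,
let $U$ be a set of $n/2$ integers which are distinct modulo $p$, let
$Q$ be a positive multiple of $p$, and take $V=U\cup(U+Q)$. Then
$\theta(v)=1/(pQ)$ for every $v\in V$. At that time every block is a
pair, and each block outside $C(v)$ excludes exactly three values of
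$a$. To go further along these lines one has to show that the sets of
excluded values overlap.

\section{The case of an isolated speed}\label{sec:iso}

For isolated speeds we can stay at the times $a/p$, where all runners
lie on a grid, and the required overlaps follow from the theorem of
Cauchy and Davenport \cite{D}. It states that, for a prime $p$ and
nonempty sets $X,Y\subset\Z_p$,
$$
|X+Y|\ge\min\{p,\ |X|+|Y|-1\}.
$$

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Let $n+2\le p\le 2n$, so that $p$ is odd. Let $S\subset\Z_p$ be the set
of residues of the elements of $V$, let $S_1\subset S$ be the set of
residues of the $\sigma$ isolated elements, and put
$W=\Z_p\setminus S$. Each residue in $S\setminus S_1$ is taken at least
twice. Hence $|S|\le(n+\sigma)/2$ and
$$
|W|\ge p-(n+\sigma)/2>0 .
$$
By the Cauchy--Davenport theorem, at most
$$
\max\{0,\ p-2|W|+1\}\le\max\{0,\ n+\sigma+1-p\}
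$$
residues lie outside $W+W$. The $\sigma$ residues $2x$, $x\in S_1$, are
distinct. Therefore at least $\min\{\sigma,p-n-1\}$ elements
$x\in S_1$ satisfy $2x\in W+W$.

Let $x$ be one of them and let $v\in V$ be the element with residue
$x$. Write $2x=w+w'$ with $w,w'\in W$, and put $d=w-x$. Then $d\ne0$,
because $x\in S$, and neither $x+d=w$ nor $x-d=w'$ belongs to $S$.
Since $v$ is isolated,
$$
u-v\not\equiv 0,\ d,\ -d\pmod p\qquad\mbox{for all }
u\in V\setminus\{v\}.
$$
Choose $a$ with $ad\equiv1\pmod p$. Then $a(u-v)\not\equiv0,\pm1\pmod p$
for all $u\ne v$, and the time $t=a/p$ shows that
$\kappa_V(v)\ge2/p\ge1/n$. This proves the first statement.

For the second, suppose that $v$ is isolated modulo a prime $p\le 2n$,
$p\ne n+1$. If $p\le n$, then $\kappa_V(v)\ge1/p\ge1/n$ by
(\ref{eq:single}). If $p\ge n+2$, then $\min\{\sigma,p-n-1\}\ge1$ and
the first statement applies.
\end{proof}

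For example, if the speeds are pairwise incongruent modulo a prime $p$
with $n+2\le p\le2n$, then all but at most $2n+1-p$ runners get lonely.
In the opposite direction, in a counterexample to Conjecture
\ref{conj:weak} every runner must share her class with another runner
modulo every prime $p\le2n$ other than $n+1$.

\begin{thebibliography}{99}

\bibitem{A} J. Allikvere, Fourteen and fifteen lonely runners,
arXiv:2609.02604 (2026).

\bibitem{BS0} J. Barajas and O. Serra, Distance graphs with maximum
chromatic number, {\it Discrete Math.} 308 (2008), 1355--1365.

\bibitem{BS} J. Barajas and O. Serra, The lonely runner with seven
runners, {\it Electron. J. Combin.} 15 (2008), R48.

\bibitem{B} B. Bedert, Riesz products and the Lonely Runner Conjecture:
a wider gap of loneliness, arXiv:2511.16636 (2025).

\bibitem{Bk} A. Beker, Improved bounds for non-vanishing transversals,
arXiv:2611.36835 (2026).

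\bibitem{BHK} T. Bohman, R. Holzman and D. Kleitman, Six lonely
runners, {\it Electron. J. Combin.} 8(2) (2001), R3.

\bibitem{CC} Y.-G. Chen and T. W. Cusick, The view-obstruction problem
for $n$-dimensional cubes, {\it J. Number Theory} 74 (1999), 126--133.

\bibitem{C} T. W. Cusick, View-obstruction problems, {\it Aequationes
Math.} 9 (1973), 165--170.

\bibitem{CG} S. Czerwi\'nski and J. Grytczuk, Invisible runners in
finite fields, {\it Inform. Process. Lett.} 108 (2008), 64--67.

\bibitem{D} H. Davenport, On the addition of residue classes,
{\it J. London Math. Soc.} 10 (1935), 30--32.

\bibitem{PS1} G. Perarnau and O. Serra, Correlation among runners and
some results on the Lonely Runner Conjecture, {\it Electron. J.
Combin.} 23(1) (2016), P1.50.

\bibitem{PS2} G. Perarnau and O. Serra, The Lonely Runner Conjecture
turns 60, {\it Comput. Sci. Rev.} (2025), Article 100798.

\bibitem{R8} M. Rosenfeld, The lonely runner conjecture holds for eight
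runners, arXiv:2509.14111 (2025).

\bibitem{R9} M. Rosenfeld, The lonely runner conjecture holds for nine
runners, arXiv:2512.01912 (2025).

\bibitem{ST} T. Sungkawichai and T. Trakulthongchai, Eleven, twelve,
and thirteen lonely runners, arXiv:2604.23906 (2026).

\bibitem{Tao} T. Tao, Some remarks on the lonely runner conjecture,
{\it Contrib. Discrete Math.} 13(2) (2018), 1--31.

\bibitem{T} T. Trakulthongchai, Nine and ten lonely runners,
arXiv:2511.22427 (2025).

\bibitem{wills} J. M. Wills, Zwei S\"atze \"uber inhomogene
diophantische Approximation von Irrationalzahlen, {\it Monatsh. Math.}
71 (1967), 263--269.

\end{thebibliography}

\end{document}
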